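# Homogeneous Subdiffusion in Nonlinear Disordered Quantum Walks Is Transient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a nonlinear disordered discrete time quantum walk show a flat wave packet whose second moment grows as $t^{1/3}$ up to $t=2\cdot10^{12}$. We prove that this regime must end. For every nontrivial coin angle, every nonlinearity strength and almost every disorder realization, the peak density eventually stays above $\exp(-C\sqrt{\ln t}\,\ln\ln t)$. A packet that remains flat therefore spreads more slowly than any power of time. We also show that a flat packet prepared on $M\gg1$ sites keeps its width for a time superpolynomial in $M$. The nonlinear step is not canonical, so the proof relies on time reversal instead of a Hamiltonian. It also requires a new small divisor estimate, valid at any localization length.

---

In one dimension, disorder confines linear waves [1]. Nonlinearity couples the localized modes, and simulations of disordered chains find that wave packets then spread subdiffusively [2], with second moment $m_2\sim t^{1/3}$ [3]. The packet dilutes as it spreads, so the coupling that drives it becomes ever weaker. Whether the power law survives this weakening is a long-standing question.

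Vakulchyk, Fistul and Flach [4] tested it with a discrete time quantum walk. They followed a packet with a flat center and sharp edges up to $t=2\cdot10^{12}$, found no departure from the exponent $1/3$, and suggested that this behavior persists asymptotically.

Analytical work on Hamiltonian chains points the other way [5]. Normal form barriers bound the spreading when the nonlinearity decays in space [6]. They also give long finite confinement times when both hopping and nonlinearity are small [7–9]. An all-time bound in that regime was announced in [10], although [9] still describes the problem as open. At fixed hopping, De Roeck, Huveneers and Prośniak bounded equilibrium relaxation in a Klein-Gordon chain [11], and compared such bounds with simulations, including those of [4], in [12].

The closest result is due to De Roeck, Giacomin, Hannani and Huveneers [13]. They proved that the peak of a packet eventually exceeds $\exp[-2(\ln t)^{3/4}]$ in Hamiltonian chains without linear hopping, where the normal modes are single sites with independent frequencies. None of these theorems covers the walk. Its hopping is of order one, its frequencies are correlated, and its nonlinear step is not canonical.

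Here we treat the walk itself, and lower the exponent of the logarithm from $3/4$ to $1/2$, up to a factor $\ln\ln t$. With $c=\cos\theta$ and $s=\sin\theta$, the model of [4] is

$$
\begin{aligned}
\Psi^+_{n+1}(t+1)&=c\,\Psi^+_n(t)+s\,e^{i\varphi_n}\Psi^-_n(t),\\
\Psi^-_{n-1}(t+1)&=-s\,e^{-i\varphi_n}\Psi^+_n(t)+c\,\Psi^-_n(t),
\end{aligned}
\qquad \varphi_n=\xi_n+f(\rho_n).\tag{1}
$$

The phases $\xi_n$ are independent and uniform on the circle, and $\rho_n=|\Psi_n^+|^2+|\Psi_n^-|^2$. We allow any real function $f$ that is analytic near $0$ with $f(0)=0$. This includes both coins of [4] at any $g$: the exponential coin $f=g\rho$, and the square-root coin $f=\arcsin(g\rho)$, continued arbitrarily to $|g|\rho>1$.

We normalize $\sum_n\rho_n=1$ and write $\rho_{\max}=\max_n\rho_n$, $\bar n=\sum_n n\rho_n$ and $m_2=\sum_n(n-\bar n)^2\rho_n$.

**Theorem.** *Fix $0<\theta<\pi/2$. There is a constant $C_\theta$ such that, with*

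$$R(T)=\exp\big(C_\theta\sqrt{\ln T}\,\ln\ln T\big),\tag{2}$$

*the following holds for almost every $\xi$ and every $f$.*

*(a) For every finitely supported initial state, $\rho_{\max}(T)>1/R(T)$ for all sufficiently large $T$.*

*Moreover, there is a $T_0(\theta,\xi,f)$ such that (b) and (c) hold for all $T\ge T_0$ and all initial states supported in $[-X,X]$ with $X\le T$.*

*(b) If $\rho_{\max}(0)\le1/R(T)$, then $\big|\sqrt{m_2(t)}-\sqrt{m_2(0)}\big|\le(\ln T)^5$ for $0\le t\le T$.*

*(c) If $\rho_n(t)\le1/R(T)$ for all $|n|>X$ and $0\le t\le T$, then $\sqrt{m_2(T)}\le X+(\ln T)^5$.*

The parameters of the record run in [4], $\theta=\pi/4$ and $g=3$, are included. A flat packet with $m_2\sim t^{1/3}$ has $\rho_{\max}\sim t^{-1/6}$, which (a) excludes. More generally, at any large time at which the packet is flat in the sense that $\rho_{\max}\le K/\sqrt{m_2}$, we obtain

$$m_2(t)\le K^2R(t)^2=K^2\,t^{o(1)}.\tag{3}$$

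The participation number $1/\sum_n\rho_n^2$ is eventually below $R(t)^2$, with no assumption on the shape.

Part (b) controls the second moment directly. Take the initial state of [4], uniform on $M$ sites, with $M$ large and $g$ fixed. The law $\sqrt{m_2}\sim t^{1/6}$ would double its width in a time of order $M^6$. By (b), the width changes by at most $(\ln M)^{10}$ up to the time

$$T_M=\exp\big[c_\theta(\ln M/\ln\ln M)^2\big],\qquad c_\theta>0.\tag{4}$$

Part (c) says that a dilute halo cannot run ahead of the dense part of a packet.

The proof builds barriers, as in [6,7], and turns nearly conserved currents into a bound on the peak, as in [13]. Two obstacles are specific to the present setting.

The first is the lack of a Hamiltonian. In terms of amplitudes $x_j$ on the bonds of the lattice, the nonlinear step for $f=g\rho$ is

$$x_j\mapsto \exp\Big[\tfrac{ig}{2}\big(|x_{j-1}|^2-|x_{j+1}|^2\big)\Big]x_j .\tag{5}$$

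This phase is not the gradient of any function of the $|x_j|^2$, so canonical perturbation theory is unavailable. Resonant terms could in principle move norm between modes at a rate proportional to the density. We show that the walk has an antiunitary time reversal which removes these terms at every order. This lets us use the classical direct construction of integrals for reversible systems [14]. A related parity argument appears in [13].

The second obstacle is to bound from below all integer combinations of $m$ quasienergies in a window of $\ell$ bonds. We obtain the bound $\exp(-Cm\ln^2\ell)$ by showing that the intensity profiles of any $m$ eigenmodes are quantitatively linearly independent. At density $\varepsilon$, perturbation theory of order $m$ then works if $m\ln^2\ell\lesssim\ln(1/\varepsilon)$, and blocks transport for a time $\varepsilon^{-{\rm const}\cdot m}$. Taking $\ell\approx(\ln T)^2$ gives (2).

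In summary, the homogeneous subdiffusion seen over twelve decades is a transient, and no other positive exponent can replace it. The theorem is asymptotic and its constants are not optimized. It does not locate the crossover and does not conflict with the data of [4]. It also does not bound $m_2$ for all times without a condition on the density. Power-law growth of $m_2$ remains logically possible, but only if it is carried by moving spots of density above $1/R(t)$, unlike the packet that was observed.

## Supplementary Material

Constants $C$ depend only on $\theta$ and may change from line to line. The threshold for "large $\ell$" or "large $T$" may also depend on $f$.

### Bond variables and time reversal

In (1), the two classes with $n+t$ even and $n+t$ odd evolve independently. Consider one class. Let bond $j$ join sites $j$ and $j+1$, and put $(x_{n-1},x_n)=(\Psi^+_n,\Psi^-_n)$ at the sites belonging to the class at the given time. One step applies the gate

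$$S(\varphi_n)=\begin{pmatrix}-se^{-i\varphi_n}&c\\ c&se^{i\varphi_n}\end{pmatrix}$$

to $(x_{n-1},x_n)$, alternately at all even and all odd $n$. Each gate conserves $\rho_n=|x_{n-1}|^2+|x_n|^2$.

Let $A$ and $B$ be the even and odd layers for $f=0$. We have $S(\xi+\eta)=ZS(\xi)Z$ with $Z={\rm diag}(e^{-i\eta/2},e^{i\eta/2})$. The nonlinear layers are therefore $Z_eAZ_e$ and $Z_oBZ_o$, where $Z_e$ and $Z_o$ change only phases. After conjugation by $Z_e$, which leaves every $|x_j|$ unchanged, two steps become

$$F=\mathcal D B\mathcal DA,\qquad(\mathcal Dx)_j=e^{\frac i2[f(\rho_j)-f(\rho_{j+1})]}x_j .\tag{S1}$$

Each class is thus an orbit of $F$, sampled at even or at odd times. A single step, forward or backward, multiplies $\sup_j|x_j|^2$ by at most $2$.

Let $J$ be complex conjugation. The layers $A$ and $B$ are symmetric and unitary, so $JAJ=A^{-1}$ and $JBJ=B^{-1}$. Also $J\mathcal DJ=\mathcal D^{-1}$. Hence $r=JA$ is an antiunitary involution, and

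$$rFr=JA\mathcal DB\mathcal DJ=F^{-1}.\tag{S2}$$

A *window* $W$ consists of $\ell$ consecutive bonds, labelled $1,\dots,\ell$. We keep its internal gates and replace the two end gates by the linear mirrors $x_1\mapsto e^{i\xi_1}x_1$ and $x_\ell\mapsto-e^{-i\xi_{\ell+1}}x_\ell$. The resulting map $F_W$ conserves the norm and satisfies (S2).

Its linear part $U=BA$ has normalized eigenvectors $U\phi_\alpha=e^{-i\Omega_\alpha}\phi_\alpha$. We put $w_\alpha(j)=|\phi_\alpha(j)|^2$. The *center* $j_\alpha$ is a bond at which $w_\alpha$ is largest, so $w_\alpha(j_\alpha)\ge1/\ell$. Distances between frequencies are taken modulo $2\pi$.

### Linear modes of a window

Localization of such walks is known [15]. We derive the finite-volume statements we need by the standard methods of Prüfer phases and spectral averaging [16].

For an eigenvector $\phi$, consider also $e^{i\Omega/2}A\phi$. On each bond, one of these two amplitudes enters the gate on the right and the other enters the gate on the left. Call them $\psi_j^+$ and $\psi_j^-$. The eigenvalue equation becomes

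$$S(\xi_n)(\psi^+_{n-1},\psi^-_n)^T=e^{-i\Omega/2}(\psi^-_{n-1},\psi^+_n)^T.$$

Solve it from the left mirror for arbitrary real $\Omega$. Put $z=e^{i\Omega}$, $\beta_n=se^{i\xi_n}$, $u_j=e^{i\Omega/2}\psi_j^+/\psi_j^-$ and $I_j=|\psi_j^-|^2$. Then $u_1=ze^{i\xi_1}$ and

$$u_n=z\,\frac{u_{n-1}+\beta_n}{1+\bar\beta_nu_{n-1}},\qquad I_n=I_{n-1}\frac{|1+\bar\beta_nu_{n-1}|^2}{c^2}.\tag{S3}$$

Thus $u_j=e^{i\Theta_j}$ is unimodular, and differentiation in $\Omega$ gives $\Theta_j'=\sum_{h\le j}I_h/I_j$.

At fixed $\Omega$, the ratios $I_{n-1}/I_n$ are independent and distributed as the Poisson kernel $c^2/|1+se^{i\xi}|^2$. They lie in $[\kappa^{-1},\kappa]$ with $\kappa=(1+s)/(1-s)$, and have mean $1$. Hence $\mathbb E\,\Theta_j'=j$. By the strict Jensen inequality, their square roots have mean $e^{-2\gamma}$ for some $\gamma=\gamma(\theta)>0$.

The solution from the right mirror defines a phase $\tilde\Theta_j$ in the same way. The eigenfrequencies are the solutions of

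$$\Phi_j:=\Theta_j+\tilde\Theta_j-\Omega\in2\pi\mathbb Z.$$

They are simple, $\Phi_j$ is increasing, $\Phi_j'(\Omega_\alpha)=1/w_\alpha(j)$, and $\mathbb E\,\Phi_j'=\ell$.

The *rotation at $j$* adds $\tau$ to $\xi_1,\dots,\xi_j$. It preserves the law of the disorder and adds $\tau$ to $\Phi_j$. Therefore

$$d\Omega_\alpha/d\tau=-w_\alpha(j).\tag{S4}$$

As $\tau$ runs through a period, the eigenfrequencies together sweep the circle once. For any $G\ge0$ that is invariant under this rotation, it follows that

$$\mathbb E\sum_\alpha w_\alpha(j)\,G(\Omega_\alpha,\xi)=\int_0^{2\pi}\frac{d\Omega}{2\pi}\,\mathbb E\,G(\Omega,\xi).\tag{S5}$$

**Lemma 1.** *With probability $1-O(1/\ell)$,*

$$\sum_je^{\gamma|j-j_\alpha|}|\phi_\alpha(j)|\le\ell^4\quad\text{for all }\alpha,\tag{S6}$$

*and each subwindow $\{b,\dots,\ell\}$, including $W$ itself, has level spacing at least $\ell^{-4}$.*

*Proof.* Taking $G=(I_h/I_j)^{1/2}$ with $h\le j$ in (S5) gives $\mathbb E\sum_\alpha|\phi_\alpha(h)\phi_\alpha(j)|=e^{-2\gamma(j-h)}$. So $\sum_{\alpha,h,j}e^{\gamma|h-j|}|\phi_\alpha(h)\phi_\alpha(j)|$ has mean at most $C\ell$, and is at most $\ell^3$ with probability $1-O(\ell^{-2})$. Keeping only $h=j_\alpha$ gives (S6).

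Next let $G$ be the indicator of $\Phi_j(\Omega+\Delta)-\Phi_j(\Omega)\ge2\pi$. Its mean is at most $\ell\Delta/2\pi$ by Markov's inequality. Summing (S5) over $j$ bounds the probability of a spacing below $\Delta$ by $\ell^2\Delta$. Take $\Delta=\ell^{-4}$ and sum over the subwindows. ∎

### Independence of intensity profiles

From now on $\ell$ is large, $2\le m\le\ell^{1/3}$, and $L=m(\lfloor\log_2m\rfloor+1)$. Note that $C^L\le\ell^{C'm}$.

**Lemma 2.** *Fix $p\le m$ frequencies at mutual distance at least $\ell^{-4}$. For each of them fix a unimodular starting value $u_y$, and put $I_y=1$. Iterate (S3) with random phases $\xi_{y+1},\dots,\xi_{y+L}$. Let $\mathcal M$ be the $L\times p$ matrix of the resulting $I_j$, with one column per frequency. With probability at least $1-\ell^{-3m}$,*

$$|\mathcal Mv|\ge\sigma|v|\quad\text{for all }v\in\mathbb R^p,\qquad\sigma=e^{-Cm\ln^2\ell}.$$

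*Proof.* Split the rows into consecutive blocks of $m$. We show that each block halves the dimension of the space of vectors not yet detected.

Consider a block $\mathcal M'$ with rows $b+1,\dots,b+m$, and condition on all earlier phases. Let $K\subset\mathbb R^p$ be a subspace of dimension $d\ge1$ determined by those phases. Fix an orthonormal basis of $K$.

*A large Fourier coefficient.* In terms of $Y_j=I_ju_j$, the recursion (S3) is linear:

$$
\begin{aligned}
c^2I_n&=(1+s^2)I_{n-1}+\bar\beta_nY_{n-1}+\beta_n\bar Y_{n-1},\\
c^2Y_n&=z\,(Y_{n-1}+2\beta_nI_{n-1}+\beta_n^2\bar Y_{n-1}).
\end{aligned}
$$

Each entry of $\mathcal M'$ is therefore a Laurent polynomial in the $m$ variables $e^{i\xi_n}$ of the block, with exponents in $[-2,2]$.

Order the monomials lexicographically by their exponents, with later variables more significant. The lowest monomial in $I_{b+h}$ is $e^{-i\xi_{b+h}}$, and its coefficient is $s\,c^{-2h}z^{h-1}Y_b$. These coefficients form an $m\times p$ matrix $\mathcal V$, which is a Vandermonde matrix with rescaled rows and columns.

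The coefficients of each Lagrange interpolation polynomial for the nodes $z$ have total modulus at most $(\pi\ell^4)^m$. Also $|Y_b|\ge\kappa^{-L}$. Hence the least singular value of $\mathcal V$ is at least $\ell^{-Cm}$. By the Cauchy-Binet formula, one of the at most $2^m$ minors of size $d$ of $\mathcal V|_K$ has modulus at least $\ell^{-Cmd}$.

Let $P$ be the corresponding minor of $\mathcal M'|_K$. Lowest monomials multiply, so the lowest coefficient $P_0$ of $P$ is exactly this minor of $\mathcal V|_K$.

*The minor is rarely small.* In any one variable $\zeta=e^{i\xi_n}$, $P$ equals its lowest term in $\zeta$ times at most $4d$ factors of the form $1-a\zeta$. The constant $C_0=\sup_{a\in\mathbb C}\mathbb E|1-a\zeta|^{-1/2}$ is finite. Applying Hölder's inequality in each variable, starting with the latest, gives

$$\mathbb E\,|P|^{-1/(8d)}\le C_0^m\,|P_0|^{-1/(8d)}\le\ell^{Cm}.$$

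For a large enough constant $C_1$, Markov's inequality then gives $|P|\ge\ell^{-C_1md}$ with probability at least $1-\ell^{-4m}$. We may also assume $\|\mathcal M'\|\le\ell^{C_1m}$, since all entries are at most $\kappa^L$.

The product of the $d$ singular values of $\mathcal M'|_K$ is at least $|P|$. Hence at most $d/2$ of them are below $\ell^{-3C_1m}$. Let $K'\subset K$ be the span of the right singular vectors belonging to these small singular values.

*Iteration.* Start with $K_0=\mathbb R^p$ and put $K_{h+1}=K_h'$, using the next block each time. With probability at least $1-\ell^{-3m}$ all steps succeed, and $K_{L/m}=\{0\}$.

Let $v_h$ be the orthogonal projection of $v$ on $K_h$, and put $e_h=|v-v_h|$. The block used for $K_h$ gives

$$\ell^{-3C_1m}|v_h-v_{h+1}|\le|\mathcal M'v_h|\le|\mathcal Mv|+\ell^{C_1m}e_h .$$

Thus $e_{h+1}+|\mathcal Mv|\le\ell^{5C_1m}(e_h+|\mathcal Mv|)$. Since $e_0=0$ and $e_{L/m}=|v|$, we obtain $|v|\le\ell^{5C_1L}|\mathcal Mv|$. ∎

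### Small divisors

**Lemma 3.** *With probability tending to one as $\ell\to\infty$, uniformly in $2\le m\le\ell^{1/3}$, every nonzero integer vector $k$ with $\sum_\alpha|k_\alpha|\le m$ satisfies*

$$|e^{ik\cdot\Omega}-1|\ge\delta:=e^{-Cm\ln^2\ell}.\tag{S7}$$

*Proof.* We first show that, with high probability, for every such $k$ there is a bond $j$ with

$$\Big|\sum_\alpha k_\alpha w_\alpha(j)\Big|\ge\eta:=e^{-C_2m\ln^2\ell}.\tag{S8}$$

We take $C_2$, and the constant in $\sigma$, to be at least $1$.

*The good event.* For each $b$ with $y:=b-L-1\ge1$, consider the eigenfrequencies $E$ of the subwindow $\{b,\dots,\ell\}$. They depend only on the $\xi_n$ with $n\ge b$. Together with the values $u_y(E)$, they are independent of $\xi_{y+1},\dots,\xi_{y+L}$.

When they are $\ell^{-4}$-separated, Lemma 2 therefore applies to each set of at most $m$ of them. The total failure probability over all $b$ and all sets is at most $\ell(\ell+1)^m\ell^{-3m}=o(1)$.

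Since $\mathbb E\,\Theta_y'\le\ell$, Markov's inequality also gives

$$\Theta_y(E+\sigma^2)-\Theta_y(E-\sigma^2)\le\ell^4\sigma^2$$

for all $b$ and $E$, with probability $1-O(1/\ell)$. Each step of (S3) is Lipschitz in $(u,z)$. Moving the frequencies by at most $\sigma^2$ then changes the matrix $(I_j/I_y)_{y<j<b}$ by at most $\ell^{Cm}\sigma^2\le\sigma/2$ in norm. Its least singular value stays above $\sigma/2$.

Assume these events, those of Lemma 1, and their left-right mirror images.

*Proof of (S8).* The centers of the modes with $k_\alpha\ne0$ divide the window into at most $m+1$ intervals. One interval has length at least $\ell^{2/3}/2$. By symmetry, assume that its right end is a center $j_*$. Let $\mathcal S$ be the set of modes with $k_\alpha\neq0$ and $j_\alpha\ge j_*$.

Put $b=j_*-d_0$ with $d_0=\lceil Cm\ln^2\ell\rceil$, and $y=b-L-1$. For large $\ell$ we have $j_*-y\le\ell^{2/3}/4$.

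By (S6), the restriction of any mode in $\mathcal S$ to $\{b,\dots,\ell\}$ is an approximate eigenvector of that subwindow, with relative error at most $C\ell^5e^{-\gamma d_0}$. If the constant in $d_0$ is large, each $\Omega_\alpha$ with $\alpha\in\mathcal S$ is thus within $\sigma^2$ of some $E$. The level spacing ensures that distinct modes give distinct $E$.

Consequently the matrix $(w_\alpha(j)/w_\alpha(y))$, with $y<j<b$ and $\alpha\in\mathcal S$, has least singular value at least $\sigma/2$. Apply it to $v_\alpha=k_\alpha w_\alpha(y)$. The mode centered at $j_*$ gives $|v|\ge\kappa^{-(d_0+L+1)}/\ell$. For some $j$ in $(y,b)$ we therefore have

$$\Big|\sum_{\alpha\in\mathcal S}k_\alpha w_\alpha(j)\Big|\ge e^{-Cm\ln^2\ell}.$$

By (S6), the remaining modes contribute at most $m\ell^8e^{-\gamma\ell^{2/3}/2}$, which is negligible. This proves (S8).

*From (S8) to (S7).* Fix $j$ and an orbit of the rotation at $j$. Label the eigenfrequencies continuously in $\tau\in[0,2\pi)$, and fix $k$. By (S4), the left side of (S8) equals $|d(k\cdot\Omega)/d\tau|$.

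We have $\|dU/d\tau\|\le2$. First-order perturbation theory gives $|dw_\alpha(j)/d\tau|\le C\ell^4$ as long as the level spacing exceeds $\ell^{-4}/2$.

Divide the $\tau$-circle into intervals of length $\eta/(Cm\ell^4)$. Suppose that an interval contains a point where (S8) holds and the spacing is at least $\ell^{-4}$. Throughout that interval, $k\cdot\Omega$ is then monotone with slope at least $\eta/2$ in modulus, and it varies by less than $1$. So (S7) fails there on a set of length at most $C\delta/\eta$.

Now sum over the intervals, over $j$, and over the at most $(2\ell+1)^m$ vectors $k$. The probability that the good event holds but (S7) fails is at most $Cm\ell^5(2\ell+1)^m\delta/\eta^2$. This tends to zero for $\delta=\eta^3$. ∎

### An almost conserved quantity

For large $T$, let $\ell$ be the smallest even integer above $(\ln T)^2$, and set

$$\nu=\big\lceil\sqrt{\ln T}/\ln\ln T\big\rceil,\qquad m=2\nu,\qquad\varepsilon=R(T)^{-1/2}.$$

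Then $m\le\ell^{1/3}$. Call a window a *barrier* if (S6) and (S7) hold. This property does not involve $f$.

Let $j_0=\ell/2$ be the *cut*. Expand the restriction of a state to the window as $x_W=\sum_\alpha a_\alpha\phi_\alpha$, and put $\mu=|x_W|^2$. Call a mode *right* if $j_\alpha>j_0$ and *left* otherwise, and define

$$Q_1=\sum_{\alpha\ \rm right}|a_\alpha|^2.$$

**Lemma 4.** *Let $C_\theta$ be sufficiently large. For large $T$, every barrier carries a real polynomial $Q(x_W)$ such that*

$$|Q-Q_1|\le2\varepsilon^{1/2}\mu\quad\text{when }\mu\le\ell\varepsilon.\tag{S9}$$

*Moreover, if all intensities of $x$ and of $Fx$ in the window are at most $\varepsilon$, then $N(x):=Q(x_W)+\sum_{j>\ell}|x_j|^2$ satisfies*

$$|N(Fx)-N(x)|\le T^{-9}.\tag{S10}$$

*Proof. Expansion of the map.* The component $(F_Wx)_j$ depends only on amplitudes within four bonds of $j$. It is analytic in $x,\bar x$ near zero, uniformly in $\xi$. By Cauchy's estimates, the coefficients of its part of degree $2p+1$ have total modulus at most $C_f^p$ for $p\ge1$, with $C_f$ depending on $f$.

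In mode variables,

$$a_\alpha\circ F_W=e^{-i\Omega_\alpha}a_\alpha+\sum_{p\ge1}H_{\alpha,p},$$

where each monomial of $H_{\alpha,p}$ has $p+1$ factors $a$ and $p$ factors $\bar a$. Define the *displacement* of such a monomial as the largest distance from $j_\alpha$ to the centers of its modes.

By (S6), we have $\sum_{\alpha}|\phi_\alpha(j)|e^{\gamma|j-j_\alpha|}\le\ell^5$ for every $j$. For large $\ell$ it follows that

$$\sum_{\text{monomials of }H_{\alpha,p}}|\text{coefficient}|\;e^{\gamma\cdot\text{displacement}}\le\ell^4(e^{4\gamma}\ell^5)^{2p+1}C_f^p\le\Gamma^p,\qquad\Gamma:=\ell^{20}.\tag{S11}$$

Define the *reach* of a monomial as the largest distance from $j_0$ to the centers of its modes, and put

$$\|P\|=\sum|\text{coefficient}|\;e^{\gamma\cdot\text{reach}/2}.$$

For $P$ homogeneous of degree $2h$, let $\mathcal F_pP$ be the part of $P\circ F_W$ of degree $2h+2p$. Substitution increases the reach by at most the sum of the displacements. Hence

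$$\|\mathcal F_pP\|\le\binom{2h+p-1}{p}\Gamma^p\|P\|\le(2h\Gamma)^p\|P\|.\tag{S12}$$

The norm of $Q_1$ itself is large, but its change is localized at the cut. Indeed, norm conservation gives, for $p\ge1$,

$$\mathcal F_pQ_1=-\mathcal F_p\sum_{\alpha\ \rm left}|a_\alpha|^2.$$

Use the left side to estimate monomials containing a left mode, and the right side for all other monomials. In both cases the monomial contains a mode on the opposite side of the cut from its parent $\alpha$. Its reach is thus at most twice its displacement from $j_\alpha$, and (S11) gives

$$\|\mathcal F_pQ_1\|\le\ell(2\Gamma)^p.\tag{S13}$$

*Construction.* We seek $Q=Q_1+\dots+Q_\nu$, where $Q_p$ has degree $2p$ and

$$Q_p\circ U-Q_p=-E_p,\qquad E_p=\sum_{h<p}\mathcal F_{p-h}Q_h.\tag{S14}$$

The left side multiplies each monomial by $e^{-ik\cdot\Omega}-1$, where $k_\alpha$ is the power of $a_\alpha$ minus that of $\bar a_\alpha$. For $k\ne0$, this factor has modulus at least $\delta$ by (S7). We must show that $E_p$ has no monomials with $k=0$.

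The spectrum is simple and $rUr=U^{-1}$, so we can choose phases with $r\phi_\alpha=\phi_\alpha$. Then $r$ acts as $a\mapsto\bar a$.

Suppose that $\tilde Q=Q_1+\dots+Q_{p-1}$ is real, is invariant under $r$, and solves (S14) at the lower orders. Then $E=\tilde Q\circ F_W-\tilde Q$ has lowest term $E_p$. By (S2),

$$E\circ r=\tilde Q\circ F_W^{-1}-\tilde Q=-E\circ F_W^{-1},$$

and so $E_p\circ r=-E_p\circ U^{-1}$. Monomials with $k=0$ are invariant under both $r$ and $U$. Their coefficients in $E_p$ therefore vanish.

Let $Q_p$ be the unique solution of (S14) without such monomials. Its complex conjugate also solves (S14). So does $Q_p\circ r$, because

$$(Q_p\circ r)\circ U-Q_p\circ r=(Q_p\circ U^{-1}-Q_p)\circ r=E_p\circ U^{-1}\circ r=-E_p.$$

By uniqueness, $Q_p$ is real and invariant under $r$. This closes the induction.

*Estimates.* Put $\Lambda=4\nu\Gamma/\delta$. Induction with (S12) and (S13) gives

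$$\|E_p\|\le\ell\Lambda^{p-1}\sum_{h\ge1}(\delta/2)^h\le\delta\ell\Lambda^{p-1},\qquad\|Q_p\|\le\ell\Lambda^{p-1}\quad(p\ge2).$$

The first bound also applies to the part of $Q\circ F_W-Q$ of degree $2p$ with $p>\nu$. For $\Lambda\mu\le1/2$ we conclude that

$$|Q-Q_1|\le2\ell\Lambda\mu^2,\qquad|Q\circ F_W-Q|\le2\ell\mu(\Lambda\mu)^\nu.$$

Since $\ln\Lambda\le C\sqrt{\ln T}\ln\ln T$, we can fix $C_\theta\ge40$ so large that $\ell^2\Lambda\varepsilon\le\varepsilon^{1/2}$. For $\mu\le\ell\varepsilon$, this gives (S9) and

$$|Q\circ F_W-Q|\le\varepsilon^{\nu/2}\le T^{-10}.\tag{S15}$$

*Removal of the mirrors.* Put $q=Q-\sum_{j_0<j\le\ell}|x_j|^2$, so that $N=\sum_{j>j_0}|x_j|^2+q$. The flux through the cut is the same for $F$ and $F_W$. Therefore

$$N(Fx)-N(x)=\big[Q(F_Wx_W)-Q(x_W)\big]+\big[q((Fx)_W)-q(F_Wx_W)\big].$$

The first bracket is bounded by (S15). The two arguments in the second bracket lie in the ball $\mu\le\ell\varepsilon$ and differ only on the five outermost bonds at each end. Let $j$ be one of these bonds.

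The quadratic part of $q$ is the form of the operator $\Pi-1_{\{j>j_0\}}$, where $\Pi$ projects on the right modes. At the left end, its $j$th column involves only the values $\phi_\alpha(j)$ of right modes. At the right end it involves only those of left modes. By (S6), its norm is at most $C\ell^5e^{-\gamma\ell/2}$.

For $p\ge2$, use $|\phi_\alpha(j)|\le\ell^4e^{-\gamma(|j-j_0|-|j_\alpha-j_0|)/2}$ and the weight in the norm. This gives

$$|\partial Q_p/\partial x_j|\le2p\,\ell^4e^{-\gamma|j-j_0|/2}\,\|Q_p\|\,\mu^{p-1/2},$$

and the same bound for the derivative in $\bar x_j$. After summing over $p$, the second bracket is at most $e^{-\gamma\ell/5}\le T^{-10}$ for large $T$. This proves (S10). ∎

### Proof of the theorem

*Barriers are dense.* Place windows along the lattice with period $\ell+2$. They depend on disjoint sets of phases, and each is a barrier with probability at least $1/2$.

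The probability that some run of $\lceil(\ln T)^2\rceil$ consecutive windows in $[-4T,4T]$ contains no barrier is at most $10T\,2^{-(\ln T)^2}$. This is summable over integer $T$. By the Borel-Cantelli lemma, almost surely for all large $T$ there are barriers $W_h$ whose cuts $y_h$ extend beyond both ends of $[-3T,3T]$ and satisfy

$$0<y_{h+1}-y_h\le D:=2(\ln T)^4.$$

Up to time $T$, the packet is supported in $[-2T,2T]$. Write $N_h$, $q_h$ and $\mu_h$ for the quantities of Lemma 4 in $W_h$.

*Dilute states stay dilute.* We claim that if $\rho_{\max}\le1/R(T)=\varepsilon^2$ at one time in $[0,T]$, then $\rho_{\max}\le\varepsilon$ at all times in $[0,T]$.

Consider one parity class at its sampled times. Let $M_h$ be the sum of three nonnegative terms:

- the norm in the right modes of $W_h$;
- the norm on the bonds between $W_h$ and $W_{h+1}$;
- the norm in the left modes of $W_{h+1}$.

Every $|x_j|^2$ is at most the sum of two consecutive $M_h$. Also, $N_h-N_{h+1}$ differs from $M_h$ only by the corrections $Q-Q_1$ of the two windows.

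At a sampled time within one step of the given time, we have $\sup_j|x_j|^2\le2\varepsilon^2$, and so $M_h\le4D\varepsilon^2$. Evolve forward or backward from there. As long as $\sup_j|x_j|^2\le\varepsilon$, the bounds (S9) and (S10) give

$$M_h\le4D\varepsilon^2+8\ell\varepsilon^{3/2}+2T^{-8}\le\varepsilon/8.$$

Hence $\sup_j|x_j|^2\le\varepsilon/4$. One more application of $F^{\pm1}$ raises this to at most $\varepsilon$, so the induction continues. At all physical times, including those between samples, we get $\rho_{\max}\le\varepsilon$. This proves the claim.

*Part (a).* If $\rho_{\max}(T)\le1/R(T)$ for a large $T$, the claim gives $\rho_{\max}(0)\le R(T)^{-1/2}$. For a fixed initial state, this is false for all sufficiently large $T$.

*Parts (b) and (c).* Let $\chi$ be a 1-Lipschitz function with $|\chi(0)|\le2T$, and put $H(t)=\sum_n\chi(n)^2\rho_n(t)$. Assume that every barrier with $\chi(y_h)^2\ne\chi(y_{h-1})^2$ has intensities at most $\varepsilon$ throughout $[0,T]$.

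Pass to bond variables at sampled times, and replace $\chi$ by the constant $\chi(y_h)$ on each interval $(y_h,y_{h+1}]$. By the Cauchy-Schwarz inequality, this changes $H$ by at most $CD(\sqrt H+D)$. Summation by parts turns the new expression into a conserved constant plus

$$\sum_h\big[\chi(y_h)^2-\chi(y_{h-1})^2\big](N_h-q_h),$$

summed over the two parity classes.

Each relevant $N_h$ changes by at most $T^{-8}$, which contributes at most $1$ in total. The quadratic part of $q_h$ is bounded by $\mu_h$, so $|q_h|\le2\mu_h$ by (S9). The square bracket is at most $CD(|\chi(j)|+D)$ in modulus for any $j\in W_h$. The terms with $q_h$ therefore contribute at most $CD(\sqrt H+D)$. Altogether,

$$|H(t)-H(0)|\le CD\big(\sqrt{H(t)}+\sqrt{H(0)}+D\big),$$

which implies

$$\big|\sqrt{H(t)}-\sqrt{H(0)}\big|\le CD.\tag{S16}$$

In case (b), the claim supplies the assumption for every barrier. Taking $\chi(n)=n-\bar n(0)$ in (S16) gives $\sqrt{m_2(t)}\le\sqrt{m_2(0)}+CD$. Taking $\chi(n)=n-\bar n(t)$ gives the same inequality with the two times exchanged.

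In case (c), take $\chi(n)=\max(|n|-X-2D,\,0)$. Only barriers inside the dilute region contribute, and $H(0)=0$. Hence $\sqrt{m_2(T)}\le X+2D+\sqrt{H(T)}\le X+CD$.

Since $CD\le(\ln T)^5$ for large $T$, the theorem follows. ∎

## References

1. P. W. Anderson, Phys. Rev. **109**, 1492 (1958).
2. A. S. Pikovsky and D. L. Shepelyansky, Phys. Rev. Lett. **100**, 094101 (2008).
3. S. Flach, D. O. Krimer and Ch. Skokos, Phys. Rev. Lett. **102**, 024101 (2009).
4. I. Vakulchyk, M. V. Fistul and S. Flach, arXiv:1806.06345; Phys. Rev. Lett. **122**, 040501 (2019).
5. D. M. Basko, Ann. Phys. **326**, 1577 (2011).
6. J. Bourgain and W.-M. Wang, Ann. of Math. Stud. **163**, 21 (2007).
7. W.-M. Wang and Z. Zhang, J. Stat. Phys. **134**, 953 (2009).
8. H. Cong, Y. Shi and Z. Zhang, J. Stat. Phys. **182**, 10 (2021).
9. L. Mi, Y. Sun, P. Wang and J. Zhao, arXiv:2612.26818.
10. *Diffusion bound for the nonlinear Anderson model*, arXiv:2008.10171.
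11. W. De Roeck, F. Huveneers and O. A. Prośniak, arXiv:2308.11243.
12. W. De Roeck, F. Huveneers and O. A. Prośniak, arXiv:2308.10572.
13. W. De Roeck, L. Giacomin, A. Hannani and F. Huveneers, arXiv:2502.02344.
14. E. Diana, L. Galgani, A. Giorgilli and A. Scotti, Boll. Unione Mat. Ital. **11**, 84 (1975).
15. A. Joye and M. Merkli, J. Stat. Phys. **140**, 1025 (2010).
16. B. Simon, Constr. Approx. **23**, 229 (2006); R. Killip and M. Stoiciu, Duke Math. J. **146**, 361 (2009).
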